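# Canonical bases and Jones traces of generalized Temperley–Lieb algebras of affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a connected affine Coxeter graph. We determine the canonical basis of the generalized Temperley–Lieb algebra $\mathrm{TL}(\Gamma)$ and construct an explicit trace for which this basis is almost orthonormal. This proves Green's conjecture on generalized Jones traces for all affine Weyl groups. The trace computes the Kazhdan–Lusztig coefficient $\mu(x,w)$ for fully commutative elements with different descent sets, except for an explicit family of pairs in types $\widetilde B$, $\widetilde D$ and $\widetilde E_7$. In these types exceptions are unavoidable. We also show that the conjectured projection property of the Kazhdan–Lusztig basis fails in type $\widetilde D_4$.

## Introduction

Graham [Gr] attached to every Coxeter graph $\Gamma$ a quotient $\mathrm{TL}(\Gamma)$ of the Hecke algebra, with a basis indexed by the fully commutative elements. Green and Losonczy [GL1] showed that it has a canonical basis $\{c_w\}$. It has been conjectured that $c_w$ is always the image of the corresponding Kazhdan–Lusztig element; this is the *projection property* [GL2, G1]. Green [G2] further conjectured that there is always a trace making the canonical basis almost orthonormal (*Property B*). Such *generalized Jones traces* are known in the series $A,B,D,E,H,I$, where they give the leading coefficients $\mu(x,w)$ without recursion [G2, G3].

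Diagram calculi for the affine families are due to Fan and Green [FG] in type $\widetilde A$, to Ernst [E2] in type $\widetilde C$, and to Biagioli, Fatabbi and Sasso [BFS] in types $\widetilde B$ and $\widetilde D$. The last two papers end by asking for a Jones trace, and [BFS] also asks for the canonical basis.

We solve both problems in every affine type. The canonical basis is given by Proposition 4.1 and Theorem 4.4, and the trace by Theorem 5.3, our main result. Theorem 6.1 computes $\mu(x,w)$ from the trace, and Theorem 6.3 disproves the projection property.

Earlier work on the canonical basis rests on one of two hypotheses. Either the fully commutative elements form a union of two-sided cells [GL3, Sh], or they are all star reducible to products of commuting generators [G1]. Among affine graphs, both fail exactly in types $\widetilde B$, $\widetilde D$ and $\widetilde E_7$. We keep the induction by star reductions of Fan [Fa] and Green. The new ingredient is a degree estimate for the infinite families of irreducible elements (Lemma 3.3). The trace is modelled on Lusztig's asymptotic ring [L2].

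Section 1 fixes notation and Section 2 classifies the irreducible elements. Section 3 contains the degree estimates. The canonical basis is found in Section 4 and the trace in Section 5. Section 6 compares them with Kazhdan–Lusztig theory, and Section 7 lists what remains open.

## 1. Fully commutative elements and canonical bases

Let $(W,S)$ have connected affine graph $\Gamma$, and write $s\sim r$ for adjacent vertices. We number the vertices as follows.

- In $\widetilde D_{n+2}$ and $\widetilde B_{n+1}$ ($n\ge2$), the vertices $2,\dots,n$ form a path and $0,1$ are joined to $2$. The remaining vertices are joined to $n$, with $m_{n,n+1}=4$ in type $\widetilde B$.
- $\widetilde A_{n-1}$ is the cycle $1,\dots,n$, and $\widetilde C_n$ is the path $0,\dots,n$.
- $\widetilde G_2$ is the path $0,1,2$ with $m_{12}=6$, and $\widetilde E_7$ is the path $1,\dots,7$ with $0$ joined to $4$.

Let $[sr]_i=srs\cdots$ ($i$ letters). An independent subset of $S$ is identified with the product of its elements. Factorizations in $W$ are understood to be length-additive, and $L(w)$, $R(w)$ are the descent sets.

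Let $\mathrm{FC}$ be the set of fully commutative elements. We identify $w\in \mathrm{FC}$ with its heap, drawn with the leftmost letters on top. Its *width* $a(w)$ is the largest size of an antichain. A word is a reduced expression of an element of $\mathrm{FC}$ exactly when its heap has no convex chain $ss$ or $[sr]_{m_{sr}}$ with $s\sim r$ [St]. For $w\in\mathrm{FC}$ and $s\notin L(w)$ this gives two facts.

**(F1)** If $sw\notin \mathrm{FC}$, then $w=x[rs]_{m-1}y$, where $r\sim s$, $m=m_{sr}$, and the letters of $x$ commute with $s$. If $s$ has a neighbour in $L(w)$, that neighbour is $r$ and we can take $x=1$.

**(F2)** If $e\in L(w)$ commutes with $s$ and $sw\notin \mathrm{FC}$, then $s(ew)\notin \mathrm{FC}$.

Put $\varepsilon=v^{-1}$ and $\delta=v+\varepsilon$. Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[v^{\pm1}]$, normalized by $(T_s-v)(T_s+\varepsilon)=0$. Its Kazhdan–Lusztig basis is $\{C_w\}$, with $C_s=T_s+\varepsilon$. Let $\theta:\mathcal H\to \mathrm{TL}(\Gamma)$ be the quotient map, $t_w=\theta(T_w)$ and $b_s=t_s+\varepsilon$. The quotient is defined by
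$$b_s\sum_{i=0}^{m-1}\varepsilon^{m-1-i}\,t_{[rs]_i}=0\qquad(s\sim r,\ m=m_{sr}<\infty).\tag{1.1}$$
Both $\{t_w\}$ and the monomials $\{b_w\}$, $w\in \mathrm{FC}$, are bases [Gr; G1, Proposition 2.4]. We write $*$ for the anti-automorphism $t_w\mapsto t_{w^{-1}}$.

Extend scalars to $\mathbb Z((\varepsilon))$. Put $p_s=b_s/\delta$, and $p_A=\prod_{s\in A}p_s$ for an independent set $A$. Let $\mathcal L$ be the span of the $t_w$, $w\in\mathrm{FC}$, over $\mathcal O=\mathbb Z[[\varepsilon]]$, and write $\xi\equiv\eta$ if $\xi-\eta\in\varepsilon\mathcal L$.

The *canonical basis* element $c_w$ is the unique bar-invariant element of $\mathrm{TL}(\Gamma)$ with $c_w\equiv t_w$ [GL1]. It equals $t_w$ plus shorter terms. A bar-invariant element of $\mathcal L$ is an integer combination of the $c_w$. The algebra is $\mathbb Z/2$-graded with $v$ and $t_s$ odd, and $c_w$ has the parity of $\ell(w)$. We denote the coefficient of $c_x$ in $\xi$ by $\operatorname{cf}_x(\xi)$.

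Let $J_k$ be the span of the $b_w$ with $a(w)\ge k$. The relations among the $b_s$ replace a convex chain by shorter chains with the same end labels [G1, Proposition 2.6]. This cannot lower the width, because an interior element of such a chain can be exchanged for an end element in any antichain. Hence $J_k$ is an ideal.

## 2. Irreducible elements

An element $w\in \mathrm{FC}$ is *left reducible* if $w=srw'$ with $s\sim r$, that is, if some letter has exactly one letter above it. Then $rw'$ is a *left reduction* of $w$, and it has the same width and the same right descent set. Right reductions are defined symmetrically. An element with no reduction is *irreducible*.

**Definition 2.1.** A *special set* is an image, under an automorphism of $\Gamma$, of a set $B$ in the following table. It comes with an ordered list of walks, a vertex $q$ and an integer $\kappa$.

| Type | $B$ | Walks | $q$ | $\kappa$ |
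|---|---|---|---|---|
| $\widetilde A_{n-1}$, $n\ge4$ even | $1,3,\dots,n-1$ | $3\to2,\ 5\to4,\ \dots,\ n-1\to n-2$ | $n$ | 0 |
| $\widetilde D_{n+2}$ | $0,1$ | $1\to2\to\dots\to n+1$ | $n+2$ | 0 |
| $\widetilde D_{n+2}$, $n$ even | $1,3,\dots,n+1$ | $3\to2\to0$, then $i\to i-1\to i-2$ for $i=5,7,\dots,n+1$ | $n+2$ | 0 |
| $\widetilde B_{n+1}$, $n$ even | $1,3,\dots,n+1$ | as in the previous row | $n+1$ | 0 |
| $\widetilde B_{n+1}$ | $0,1$ | $1\to2\to\dots\to n+1\to\dots\to2\to1$ | $0$ | 1 |
| $\widetilde C_n$, $n$ even | $0,2,\dots,n$ | $i\to i-1\to i-2$ for $i=2,4,\dots,n$ | $n$ | 1 |
| $\widetilde E_7$ | $0,1,3$ | $0\to4\to5\to6\to7,\ \ 1\to2\to3\to4\to5$ | $0$ | 0 |
| $\widetilde G_2$ | $0,2$ | $0\to1\to2\to1\to0$ | $2$ | 2 |

Let $r_1,\dots,r_p$ be the heads of the arrows, in order, and let $r_i^-$ be the corresponding tails. Put $u_B=q\,r_p\cdots r_1$ and $B'=L(u_BB)$. Define
$$w_0=B,\qquad w_{j+1}=u_{L(w_j)}\,w_j.$$
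We write $w_j(B)$ when $B$ must be specified. The following properties are read off from the table.

**(S1)** Each vertex outside $B$ has $0$ or $2$ neighbours in $B$. No special set contains another. The set $B'$ is special and $B''=B$. If $B'\ne B$ then $\kappa=0$, and if $B'=B$ then $u_B$ has odd length.

**(S2)** The element $w_j$ is irreducible of width $|B|$. Its only maximum antichains are the tops of $w_0,\dots,w_j$. It has no factor $w_1(A)$ with $|A|<|B|$.

**(S3)** The starting vertex of a walk is neither equal nor adjacent to a vertex of an earlier walk.

**(S4)** Exactly one $q'\in B$ is not a starting vertex, and $u_{B'}=q'r_1^-\cdots r_p^-$ up to commutations.

In the classical types the next result is contained in [FG], [E1] and [BCS]. We give a short proof that also covers $\widetilde E_7$.

**Proposition 2.2.** *The irreducible elements are the independent sets and the elements $w_j(B)$.*

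*Proof.* In finite type and in types $\widetilde A_1,\widetilde E_6,\widetilde E_8,\widetilde F_4$, every irreducible element is an independent set [G1, Theorem 6.3]. So we exclude these types and let $w$ be irreducible with full support.

*Simply laced types.* Choose $d_s>0$ with $2d_s=\sum_{r\sim s}d_r$. Let $s$ occur $n_s$ times in $w$. Let $\lambda_s$ and $\rho_s$ count the letters adjacent to $s$ above its first and below its last occurrence. Each *gap* between consecutive occurrences contains at least two such letters, so
$$\sum_{r\sim s}n_r\ge\lambda_s+\rho_s+2(n_s-1).$$
Multiplying by $d_s$ and summing gives
$$\sum_s d_s(\lambda_s-1)+\sum_s d_s(\rho_s-1)\le0.\tag{2.1}$$

Let $A=L(w)$, and let $s\notin A$ have $k_s$ neighbours in $A$. Then $\lambda_s\ge\max(1,k_s)$, and irreducibility excludes $\lambda_s=k_s=1$. Thus $\lambda_s-1\ge k_s/2$. Since $\sum_{s\notin A}d_sk_s/2=\sum_{s\in A}d_s$, the first sum in (2.1) is nonnegative, and by symmetry so is the second. Hence equality holds throughout. Every gap has exactly two letters, and $(k_s,\lambda_s)$ is $(0,1)$ or $(2,2)$ for $s\notin A$.

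It follows that $A$, and likewise $R(w)$, is special or is one of two further sets. We exclude these.

- Let $A=\{0,1,n+1,n+2\}$ in $\widetilde D_{n+2}$, $n\ge3$. The first $2$ precedes the first $3$, and the first $n$ precedes the first $n-1$. This forces $\lambda_s\ge2$ for some $2<s<n$, although $k_s=0$.
- Let $A=\{1,3,5,7\}$ in $\widetilde E_7$. Until $2$ or $6$ recurs, each of $0,3,5$ can occur at most once between the first and the third $4$, whereas four letters are needed there. So no third $4$ appears, and hence no third $3$ or $5$. Therefore $2,6$, and then $1,7$, never recur. But $R(w)$ contains $1$ or $7$.

So $A$ is special. The heaps of $w$ and of $w_j(A)^{-1}$ have the same $\lambda_s$ and the same gap sizes. Reading $w$ letter by letter shows that it is a prefix of $w_j(A)^{-1}$ for large $j$. Thus $|R(w)|\le|A|$, with equality by symmetry, and (S2) gives the result.

*Types $\widetilde B$ and $\widetilde C$.* We unfold, as in [BFS] and [BCS]. Let $e$ be an end vertex with $m_{ef}=4$, and replace it by two vertices $e',e''$ simply joined to $f$. In $w$, replace the middle letter of each convex chain $fef$ by $e'e''$. Replace the other occurrences of $e$ alternately by $e'$ and $e''$.

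The new word is fully commutative, because $w$ has no convex chain $efef$ or $fefe$. It is still irreducible. After one or two such steps we are in type $\widetilde D$. Folding back gives the listed elements, since a pair $e'e''$ cannot lie at the top or the bottom.

*Type $\widetilde G_2$.* Here $L(w)=R(w)=\{0,2\}$, and full commutativity forces $w=02(12102)^j$. ∎

**Lemma 2.3.** *Let $y\in\mathrm{FC}$.*

1. *If $L(y)$ is special, then $y$ is left irreducible and $a(y)=|L(y)|$.*
2. *If $a(y)=|R(y)|$ and $y$ is left irreducible, then $y$ is irreducible.*

*Proof.* In (1), left irreducibility follows from (S1). In both cases right reductions lead to an irreducible $y'$ with $L(y')=L(y)$ and $a(y')=a(y)$. This proves (1).

In (2), the condition $a=|R|$ persists under right reductions. A last reduction $y's\to y'$ would therefore have $s$ adjacent to exactly one element of $R(y')$. This contradicts (S1) if $R(y')$ is special, and left irreducibility if $y'$ is an independent set. ∎

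## 3. Degree estimates

The goal of this section is the following weak form of Green's Property W.

**Proposition 3.1.** *Let $y\in \mathrm{FC}$. Then $b_st_y\in\mathcal L$ for $s\notin L(y)$, and $t_yb_s\in\mathcal L$ for $s\notin R(y)$.*

Let $\mathcal L_N$ be the part of $\mathcal L$ spanned by elements of length at most $N$. Note that $b_st_y$ involves only lengths at most $\ell(y)$, unless $sy$ is longer and fully commutative. The first lemma adapts [G1, §3]. Like the other statements below, it has a right-handed version.

**Lemma 3.2.** *Assume Proposition 3.1 for lengths at most $N$. Let $s\sim r$ and $m=m_{sr}$.*

*(a) If $\ell(y)\le N$, then $p_st_y\equiv t_y$ for $s\in L(y)$, and $p_st_y\equiv0$ otherwise.*

*(b) Let $y=[rs]_{m-1}y'\in\mathrm{FC}$ have length at most $N+1$. Then $\zeta=t_{[sr]_{m-1}}t_{y'}$ lies in $\mathcal L$, and $b_st_y\in-\varepsilon\zeta+\varepsilon^2\mathcal L$.*

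*(c) If $\xi\in\mathcal L_N$ and $p_r\xi=\xi$, then $b_s\xi\in\mathcal L$. If $\eta,t_r\eta\in\mathcal L_N$, then $t_st_r\eta\in\mathcal L$.*

*(d) The elements of $\mathcal L_N$ fixed by $p_A$ are spanned over $\mathcal O$ by the $b_At_z$ with $Az\in\mathrm{FC}$ of length at most $N$.*

*Proof.* Part (a) is immediate, and (d) follows from it by Nakayama's lemma. We prove (b) and (c) by induction on $N$.

By (a), the element $\xi$ in (c) is congruent to a combination of $t_y$ with $r\in L(y)$. So the first claim follows from (F1), from (a), and from (b) for $N-1$. The second claim follows from
$$t_st_r\eta=t_s(b_r\eta)-\varepsilon t_s\eta.\tag{3.1}$$
By (c), all products $t_{[sr]_i}t_{y'}$ and $t_{[rs]_i}t_{y'}$ with $i<m$ lie in $\mathcal L$. Multiplying (1.1) by $t_{y'}$ gives (b). ∎

The next lemma is the key step. We state it assuming Proposition 3.1, and record afterwards which instances its proof uses.

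**Lemma 3.3.** *Let $B$ be special, and suppose that $t_A\eta\in\mathcal L$ for all $A\subseteq B$. Then $t_y\eta\in\mathcal L$ for every suffix $y$ of every $w_j(B)$.*

*Proof.* We use induction on $\ell(y)$. If $y$ is left reducible, apply Lemma 3.2(c). Otherwise $y$ is irreducible, so it is a subset of $B$ or some $w_i$. Absorbing into $\eta$ the part of $w_{i-1}$ below its top, we may assume $y=w_1=uB$, where $u=u_B$.

*Step 1: $\varepsilon^{|B\setminus A|}t_ut_A\eta\in\mathcal L$ for $A\subsetneq B$.* Choose $e\in B\setminus A$. Put $D=B\setminus(A\cup\{e\})$ and $\eta'=\varepsilon^{|D|}t_D^{-1}\eta$. Since $\varepsilon t_s^{-1}=\varepsilon t_s-1+\varepsilon^2$, we have $t_{A'}\eta'\in\mathcal L$ for all $A'\subseteq B\setminus\{e\}$.

Let $y_0$ be $w_1$ without its top letter $q$ and its bottom letter $e$. By (S2) it has width $|B|-1$, so by Dilworth's theorem it is covered by $|B|-1$ chains ending in $B\setminus\{e\}$. Hence every suffix $y'$ of $y_0$ satisfies $a(y')=|R(y')|$. By Lemma 2.3 and (S1), such a suffix is left reducible or contained in $B\setminus\{e\}$. Lemma 3.2(c) now gives $t_{y_0}\eta'\in\mathcal L$. The element in question is $\varepsilon t_qt_{y_0}\eta'$, which lies in $\mathcal L$ by Lemma 3.2(a).

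*Step 2: reduction to basis elements.* We have $b_B=\sum_{A\subseteq B}\varepsilon^{|B\setminus A|}t_A$. By Step 1, $t_ut_B\eta\in\mathcal L$ if and only if $t_ub_B\eta\in\mathcal L$. Expand $b_B\eta$ by Lemma 3.2(d), and apply the same equivalence to each term. It remains to show that $t_ut_z\in\mathcal L$ for $z\in\mathrm{FC}$ with $B\subseteq L(z)$.

*Step 3.* Call a word *good* if it is reduced and fully commutative. Let $z_i$ be the word $r_i\cdots r_1z$, and let $\xi_i=t_{r_i}\cdots t_{r_1}t_z$. We claim that $z_i$ is good or $\xi_i\equiv0$. We prove this by induction on $i$, assuming only that $L(z)$ contains the starting vertices of the walks used so far.

Put $e=r_i^-$. If $z_{i-1}$ is good, then $e\in L(z_{i-1})$ by (S3), and (F1) and Lemma 3.2(b) apply. Otherwise $\xi_{i-1}\equiv0$, and there are three cases.

- The arrow $e\to r_i$ starts a walk. By (S3), $\xi_{i-1}=t_e\xi'$, where $\xi'$ is formed from $ez$ in place of $z$. The corresponding word is not good, by (F2), so $\xi'\equiv0$. Apply Lemma 3.2(c) to $v\xi'$.
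- The arrow continues a walk and $z_{i-2}$ is not good. Apply Lemma 3.2(c) to $v\xi_{i-2}$.
- The arrow continues a walk and $z_{i-2}$ is good. Then $b_et_{z_{i-2}}\equiv0$, so (3.1) gives $\xi_i\equiv-\varepsilon t_{r_i}t_{z_{i-2}}$. It suffices to show that $r_i\notin L(z_{i-2})$.

In the last case let $f=r_{i-1}^-$. By (F1), $z_{i-2}$ begins with $[fe]_{m_{ef}-1}$, and $f$ is the only neighbour of $e$ in $L(z_{i-2})$. If $r_i=f$, the walk turns back at $e$, and the table shows that $m_{ef}\ge4$. Then $z_{i-2}$ begins with $fef$. This is impossible, because its top letter $f$ rests on the previous vertex of the walk, which is not $e$. The claim follows.

If $z_p$ is not good, then $t_q\xi_p\in\mathcal L$ by Lemma 3.2(a). If $z_p$ is good, then $q\notin L(z_p)$, because $q$ is adjacent to a letter of $r_p\cdots r_1B$ and $w_1$ is reduced. So $t_qt_{z_p}\in\mathcal L$. ∎

*Proof of Proposition 3.1.* We use induction on $N=\ell(y)$, and treat the reducible elements first. We may assume that $sy\notin\mathrm{FC}$ and, by Lemma 3.2(b), that $s$ has no neighbour in $L(y)$.

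Let $y=ery'$ with $e\sim r$. Then $b_st_y=t_eb_st_{ry'}$, and $sry'\notin\mathrm{FC}$ by (F2). If $s\sim r$, then $b_st_{ry'}\in\varepsilon\mathcal L_{N-1}$ by Lemma 3.2(b), which suffices. Otherwise apply Lemma 3.2(c) to $\eta=b_st_{y'}$.

Let $y=y're$ with $e\sim r$. If $sy'r\in\mathrm{FC}$, then $b_st_y=t_{sy'r}t_e+\varepsilon t_y\equiv0$ by Lemma 3.2(b) on the right. Otherwise apply Lemma 3.2(c) on the right to $b_st_{y'}$.

By symmetry, both assertions now hold for reducible elements of length $N$. Independent sets cause no difficulty, so it remains to show that $t_yb_s\in\mathcal L$ for $y=w_j(B)$ and $s\notin B$. This is Lemma 3.3 with $\eta=b_s$. For this $\eta$, its proof applies generators only to basis elements of length less than $N$, except possibly in the final product $t_qt_{z_p}$. There $z_p$ is left reducible of length at most $N$. So every instance needed is already established. ∎

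Thus $p_s$ and $b_sp_r=p_sb_r$ ($s\sim r$) preserve $\mathcal L$ on both sides.

We need one refinement. Let $\nu(y)$ be the least width of a factor of $y$ of the form $w_1(B)$, with $\nu(y)=\infty$ if there is none. Put $\mathcal N_k=\varepsilon\mathcal L+J_{k+1}$.

**Proposition 3.4.** *Let $y\in\mathrm{FC}$, $sy\notin\mathrm{FC}$ and $k\le\nu(y)$. Then $b_st_y\in\mathcal N_k$. In the situation of Lemma 3.2(b), either $[sr]_{m-1}y'\in\mathrm{FC}$ or $\zeta\in\mathcal N_k$.*

*Proof.* Lemma 3.2(c) holds with $\mathcal N_k$ in place of $\mathcal L$, by (3.1). We use induction on $\ell(y)$ and start with the second claim.

Let $[sr]_{m-1}$ end in $fe$. If $ey'\in\mathrm{FC}$, then $[sr]_{m-1}y'\in\mathrm{FC}$ by (F1). Otherwise $b_et_{y'}\in\mathcal N_k$. Then $t_et_{y'}$ and $t_ft_et_{y'}$ lie in $\mathcal N_k$, by (3.1) and Proposition 3.1. Hence $\zeta\in\mathcal N_k$ by Lemma 3.2(c).

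For the first claim we follow the proof of Proposition 3.1. Three cases need more care.

- Let $y=ery'$ with $s\sim r$. Then $b_st_y\equiv-\varepsilon t_e\zeta$, where $\zeta$ belongs to $ry'$. Either $\zeta\in\mathcal N_k$, or $\zeta$ is a basis element without $e$ as a left descent. In both cases $b_st_y\in\mathcal N_k$.
- Let $y=y're$ with $sy'\in\mathrm{FC}$ and $sy'r\notin\mathrm{FC}$. Then $e\notin R(sy')$, since otherwise (F1) would make $y$ end in an alternating word of length $m_{er}$. Also $t_{sy'}b_r\equiv b_st_{y'r}\in\mathcal N_k$. Hence $b_st_y\equiv(t_{sy'}b_r)t_e-\varepsilon t_{sy'}t_e\in\mathcal N_k$.
- Let $y=w_j=Ay'$ with $A=L(y)$. Then $b_st_y\equiv b_sb_At_{y'}\in J_{|A|+1}\subseteq J_{k+1}$. ∎

## 4. The canonical basis

**Proposition 4.1.** *Let $w\in\mathrm{FC}$.*

1. *If $s\in L(w)$, then $b_sc_w=\delta c_w$. Otherwise $b_sc_w$ is an integer combination of elements $c_y$ with $s\in L(y)$.*
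2. *If $s\sim r$ and $r\in L(w)$, then*
$$b_sc_w=c_{sw}+c_{rw}.\tag{4.1}$$
*Here the first term is omitted if $sw\notin\mathrm{FC}$, and the second if $s\notin L(rw)$.*
3. *The elements fixed by $p_A$ are spanned by the $c_w$ with $A\subseteq L(w)$. The ideal $J_k$ is spanned by the $c_w$ with $a(w)\ge k$.*

*Proof.* If $s\notin L(w)$, then $b_sc_w$ is bar-invariant, lies in $\mathcal L$ and is fixed by $p_s$. This gives the second claim of (1). The first follows by induction on length from the expansion of $b_sc_{sw}$.

In (2), the element $c_w-b_rt_{rw}$ lies in $\varepsilon\mathcal L$ and is fixed by $p_r$. Hence $b_sc_w\equiv b_st_w+\varepsilon b_st_{rw}$, and Lemma 3.2 gives (4.1).

The first claim of (3) follows from (1) and Lemma 3.2(a). For irreducible $w$ we have $c_w=p_{L(w)}c_w\in J_{a(w)}$, and (4.1) extends the membership $c_w\in J_{a(w)}$ to all $w$. Triangularity finishes the proof. ∎

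Formula (4.1) and its right-handed version express every $c_w$ through the canonical basis elements of irreducible elements. For an independent set, $c_A=b_A$. It remains to find $c_{w_j}$.

Let $(\ ,\ )$ be the bilinear form for which the $t_w$ are orthonormal. The following lemma is a variant of the string relations of [L1, §10.4] and [G2, §5].

**Lemma 4.2.** *Let $s\sim r$, $s\in L(y)$, $r\in L(x)$ and $a(y)\le\nu(x)$. Suppose that $a(x)\le\nu(y)$ or $\ell(y)\le\ell(x)$. Then*
$$(c_y,b_sc_x)-(b_rc_y,c_x)\in\varepsilon^2\mathcal O.$$

*Proof.* Define $\beta_st_z=b_st_z$ if $sz\in\mathrm{FC}$, and $\beta_st_z=0$ otherwise. The operator $\beta_s$ is symmetric. By Lemma 3.2(d) it agrees with $b_s$ on the image of $b_s$. Hence
$$(c_y,\beta_sc_x)=\delta(c_y,c_x)=(\beta_rc_y,c_x).$$

By Lemma 3.2(d), $c_x$ is $t_x+\varepsilon t_{rx}$ plus an $\varepsilon\mathcal O$-combination of elements $t_{rz}+\varepsilon t_z$ with $rz$ longer than $z$. The operator $b_s-\beta_s$ sends this combination into $\varepsilon^2\mathcal L$. Now apply Lemma 3.2(b) to $t_x$, and Proposition 3.4 to $\zeta$ and to $t_{rx}$. Modulo $\varepsilon^2\mathcal O$ we obtain
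$$(c_y,(b_s-\beta_s)c_x)=\begin{cases}-\varepsilon&\text{if }x=[rs]_{m-1}z\text{ and }y=[sr]_{m-1}z\text{ for some }z,\\0&\text{otherwise.}\end{cases}$$

The same formula holds for $((b_r-\beta_r)c_y,c_x)$. If $a(x)\le\nu(y)$, this follows by symmetry. If $\ell(y)\le\ell(x)$, the terms to be discarded are shorter than $x$ and do not contribute. ∎

Fix a special set $B$ of size $k$. On elements fixed by $p_A$, where $A$ is $B$ or $B'$, let $X$ be left multiplication by $b_{u_A}-\kappa\delta$. Repeated use of (4.1) along the walks gives
$$b_{r_p}\cdots b_{r_1}c_{w_j}=c_{qw_{j+1}}+\kappa c_{w_j},$$
where the walks are those of $L(w_j)$. Hence $Xc_{w_j}=b_qc_{qw_{j+1}}$ is an integer combination of canonical basis elements.

**Lemma 4.3.** *Modulo $J_{k+1}$ we have $Xc_{w_j}=c_{w_{j+1}}+c_{w_{j-1}}$, where $c_{w_{-1}}=0$.*

*Proof.* A term $c_y$ of width $k$ has $L(y)=L(w_{j+1})$ and $R(y)=B$. So $y=w_i$ for some $i\le j+1$, by Lemma 2.3 and Proposition 2.2. Let $m_{ij}$ be its coefficient. Clearly $m_{j+1,j}=1$, and $m_{jj}=0$ by (S1) and parity. It suffices to prove that $m_{ij}=m_{ji}$.

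Apply Lemma 4.2 once for each arrow. All elements that occur are suffixes of $w_{i+1}$ or $w_{j+1}$ of width $k$, so its hypotheses hold by (S2). Modulo $\varepsilon^2\mathcal O$ we get
$$(c_{w_i},\,b_{r_p}\cdots b_{r_1}c_{w_j})=(b_{r_1^-}\cdots b_{r_p^-}c_{w_i},\,c_{w_j}).$$

For $\xi=b_{r_p}\cdots b_{r_1}c_{w_j}$, Proposition 3.4 shows that $(c_{w_i},b_q\xi)$ is congruent modulo $\varepsilon\mathcal O$ to $(c_{w_i},\beta_q\xi)=\delta(c_{w_i},\xi)$. The same holds on the other side with $q'$. By (S4), $(c_{w_i},Xc_{w_j})-(Xc_{w_i},c_{w_j})\in\varepsilon\mathcal O$, as required. ∎

Let $U_0=1$, $U_1=X$ and $U_{j+1}=XU_j-U_{j-1}$ be the Chebyshev polynomials, and put $f_j=U_j(X)b_B$. Let $Z$ be the set of vertices that are neither in nor adjacent to $L(w_j)$. The parabolic subgroup $W_Z$ is finite, and we set
$$P=\sum_{x\in W_Z}(-\varepsilon)^{\ell(x)}t_x\Big/\sum_{x\in W_Z}\varepsilon^{2\ell(x)}.$$
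For $g\in\mathbb Z((\varepsilon))$, let $\lfloor g\rfloor$ be the unique polynomial in $\delta$ with $g-\lfloor g\rfloor\in\varepsilon\mathcal O$.

**Theorem 4.4.** *Write $(1-P)f_j=\sum_y g_yc_y$. Only elements $y$ of width greater than $k$ occur, and*
$$c_{w_j}=f_j-\sum_y\lfloor g_y\rfloor c_y.$$
*Equivalently, $c_{w_j}$ is the unique bar-invariant element congruent to $Pf_j$.*

*Proof.* By Lemma 4.3, $c_{w_j}-f_j$ is a combination of $c_y$ with $a(y)>k$ and $L(y)\supseteq L(w_j)$. By Lemma 2.3(1), each such $L(y)$ meets $Z$. Since $Pb_s=0$ for $s\in Z$, we get $Pf_j=Pc_{w_j}$.

Now $P$ is a polynomial over $\mathcal O$ in the $p_s$, $s\in Z$, with constant term $1$. Hence $(1-P)f_j\in J_{k+1}$, and $Pc_{w_j}\equiv c_{w_j}$ by Lemma 3.2(a). ∎

Together with (4.1), this gives the whole canonical basis by descending induction on the width.

**Example 4.5.** In types $\widetilde A$, $\widetilde C$ and $\widetilde G_2$ we have $Z=\emptyset$, so $c_{w_j}=f_j$.

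In the third row of the table, let $I=\{0,1,3,5,\dots,n+1,n+2\}$. The set $Z$ consists of two commuting generators. Each sends $b_{w_i}$ to $\delta^{i-1}b_I$ when $i\ge1$ has the parity of $j$. So $c_{w_j}$ is obtained from $U_j$ by replacing $X^i$ with $b_{w_i}$ for $i\le1$, and with $b_{w_i}-\delta^{i-2}b_I$ for $i\ge2$. By [BFS], each of these monomials is a single admissible diagram.

## 5. The generalized Jones trace

Fix $k$ and work in $J_k/J_{k+1}$. Let $x$ and $g$ have width $k$, with $|R(x)|=|L(g)|=k$. If $R(x)=L(g)$, let $x\circ g$ be the heap obtained by identifying the bottom of $x$ with the top of $g$, and put $c_x\circ c_g=\delta^{-k}c_xc_g$. Otherwise put $c_x\circ c_g=0$.

Let $\Delta_k$ be the span of the $c_w$ with $|R(w)|=k$, and $E_k$ the span of those with $|L(w)|=|R(w)|=k$. By Proposition 4.1(3), $(E_k,\circ)$ is an algebra with unit $\sum_{|A|=k}b_A$, and $\Delta_k$ is a $(\mathrm{TL}(\Gamma),E_k)$-bimodule.

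Call $x\in\mathrm{FC}$ a *stub* if its bottom is its only maximum antichain. By Lemma 2.3(2), left reductions carry a stub, through stubs, to its bottom.

**Lemma 5.1.** *The map $(x,g)\mapsto x\circ g$ is a bijection from the pairs as above, with $x$ a stub and $R(x)=L(g)$, onto the elements of width $k$. Moreover $c_x\circ c_g=c_{x\circ g}$. There are finitely many stubs.*

*Proof.* The maximum antichains of a finite poset form a lattice [Di]. Cutting an element of width $k$ along the highest one gives its unique factorization.

We show by induction on $\ell(x)$ that $x\circ g$ is fully commutative of width $k$ and that $c_x\circ c_g=c_{x\circ g}$. Let $x=sx'$ with $s\sim r\in L(x')$. We claim that every prefix $[rs]_i$ of $x'\circ g$ lies in $x'$.

Otherwise its first letter outside $x'$, say $f$, directly follows a bottom letter $e$ of $x'$. The letter preceding $e$ in $s[rs]_i$ is another $f$, and in $x$ it lies above $e$ only. Exchanging it for $e$ gives a second maximum antichain of $x$, a contradiction.

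So $x\circ g\in\mathrm{FC}$ by (F1), and (4.1) has the same form for $x'$ and for $x'\circ g$. This completes the induction.

Suppose there were infinitely many stubs. Then some $A$ would be the bottom of stubs of every length at least $|A|$. The distinct elements $x\circ y^{-1}$, for such stubs $x$ and $y$, would make the number of fully commutative elements of given length unbounded. But in affine type this number is ultimately periodic [BJN, Corollary B]. ∎

Define $\varphi$ on $E_k$ by $\varphi(c_g)=1$ if $g$ is an independent set, and $\varphi(c_g)=0$ otherwise.

**Lemma 5.2.** *The algebra $E_k$ has integer structure constants, and $\varphi(c_g^*\circ c_h)=\delta_{gh}$. In particular $\varphi$ is a $*$-invariant trace.*

*Proof.* Make the basis $\{c_g\}$ of $E_k$ orthonormal, and consider left multiplication by two kinds of basis elements.

First, let $s\notin A$ have exactly one neighbour $r$ in $A$, and put $A'=L(sA)$. Then $c_{sA}$ acts as $b_s$ on elements with top $A$, and $c_{sA}^*=c_{rA'}$ acts as $b_r$ on elements with top $A'$. These operators are adjoint by (4.1).

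Second, $c_{w_1}$ and $c_{w_1}^*$ act as $X$, and are adjoint by Lemma 4.3.

These elements generate $E_k$ over $\mathbb Z$, together with the idempotents $b_A$. This follows from Lemma 2.3(2), formula (4.1) and Lemma 4.3. So $c_g^*$ is adjoint to $c_g$ for all $g$, and applying this to the unit gives the formula. ∎

We now define the trace. For $h\in\mathrm{TL}(\Gamma)$ put
$$\tau(h)=\sum_{x\text{ a stub}}v^{-2a(x)}\operatorname{cf}_x(hc_x)\in\mathbb Z[v^{\pm1}].$$

**Theorem 5.3.** *For every connected affine graph $\Gamma$, the map $\tau$ is a generalized Jones trace. That is, for $x,y\in\mathrm{FC}$,*
$$\tau(hh')=\tau(h'h),\qquad\tau(h^*)=\tau(h),\qquad\tau(t_x^*t_y)\in\delta_{xy}+v^{-1}\mathbb Z[v^{-1}],$$
*and $v^{\ell(x)}\tau(t_x)\in\mathbb Z[v^{\pm2}]$. In particular, every affine Weyl group has Property B.*

*Proof.* Write $\tau=\sum_kv^{-2k}\tau_k$, where $\tau_k$ collects the stubs of width $k$. The statement on $v^{\ell(x)}\tau(t_x)$ follows from the $\mathbb Z/2$-grading. Disconnected graphs are handled by tensor products.

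*Step 1: $\tau_k$ is a trace.* By Lemma 5.1, $\Delta_k=\bigoplus_xc_x\circ E_k$, a finite sum over stubs. Write $hc_x=\sum_yc_y\circ e_{yx}(h)$ with $e_{yx}(h)\in b_{R(y)}\circ E_k$. The matrices $e(h)$ multiply as the elements $h$ do, and $\tau_k(h)=\varphi(\operatorname{tr}e(h))$. Now use Lemma 5.2.

*Step 2: degree bounds.* Let $\deg_l(h)$ be the least $d$ such that left multiplication by $v^{-d}h$ preserves the image of $\mathcal L\cap J_l$ in $J_l/J_{l+1}$. If $a(w)>l$, then $c_w$ acts there as zero. We claim that
$$\deg_l(c_w)\le\max(a(w),\,l-1)\qquad\text{if }a(w)\le l.$$

We use induction on $\ell(w)$. If $s\sim r\in L(w')$, then $b_sc_{w'}=(b_sp_r)c_{w'}$ and $b_sp_r$ preserves $\mathcal L$. So (4.1) handles left reducible elements, and right reducible ones are treated in the same way.

If $w$ is irreducible, then $t_w\mathcal L\subseteq v^{a(w)}\mathcal L$. This is clear for independent sets, and for $w_j$ it is Lemma 3.3 with $\eta\in\varepsilon^{a(w)}\mathcal L$. Moreover $c_w-t_w$ is an $\varepsilon\mathcal O$-combination of shorter $c_y$, each of degree at most $l$. The claim follows.

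Consequently $v^{-2l}\tau_l(c_x^*c_y)\in\varepsilon\mathcal O$ unless $a(x)=a(y)=l$.

*Step 3: the main term.* For $a(x)=k$ and $\xi\in\mathcal L\cap J_k$ we claim that
$$\delta^{-2k}\tau_k(c_x^*\xi)-\operatorname{cf}_x(\xi)\in\varepsilon\mathcal O.\tag{5.1}$$

We use induction on $\ell(x)$. Let $x=sx'$ with $s\sim r\in L(x')$. With the conventions of (4.1),
$$(c_x+c_{rx'})^*\xi=c_{x'}^*(b_rp_s\xi).$$
Here $b_rp_s\xi\in\mathcal L$. By (4.1), its coefficient at $c_{x'}$ is congruent to $\operatorname{cf}_x(\xi)+\operatorname{cf}_{rx'}(\xi)$. This gives (5.1) for $x$. Right reducible elements are treated likewise, using Step 1.

Let $x$ be irreducible, with $A=L(x)$ and $B=R(x)$. We may replace $\xi$ by $p_A\xi p_B\in E_k$. Then only the stub $B$ contributes to $\tau_k(c_x^*\xi)$, and its contribution is $\delta^{2k}\varphi(c_x^*\circ\xi)=\delta^{2k}\operatorname{cf}_x(\xi)$. This proves (5.1).

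Steps 2 and 3 give $\tau(c_x^*c_y)\in\delta_{xy}+\varepsilon\mathcal O$. The same then holds for the basis $\{t_w\}$.

*Step 4: symmetry.* Let $G$ be the matrix over $E_k$ with entries $\delta^{-k}c_x^*c_y$, where $x,y$ are stubs of width $k$. The coefficient of $c_g$ in $G_{xy}$ is $\delta^{-2k}\tau_k(c_{x\circ g}^*c_y)$. By (5.1), $G$ is congruent modulo $\varepsilon$ to the identity matrix $\operatorname{diag}(b_{R(x)})$. It is therefore invertible over the $\varepsilon$-adic completion of $E_k$.

We have $e(h)^\dagger G=G\,e(h^*)$, where $\dagger$ is the transpose composed with $*$. Applying $\varphi\circ\operatorname{tr}$ to $e(h^*)=G^{-1}e(h)^\dagger G$ gives $\tau_k(h^*)=\tau_k(h)$. ∎

## 6. Comparison with the Kazhdan–Lusztig basis

Let $s\in L(x)\setminus L(w)$. Then $\delta\,\tau(c_x^*c_w)=\tau(c_x^*b_sc_w)$, so
$$\text{the coefficient of }v^{-1}\text{ in }\tau(c_x^*c_w)\text{ is }\operatorname{cf}_x(b_sc_w).\tag{6.1}$$
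This holds for every generalized Jones trace. The next theorem extends the method of [G2] beyond the star reducible case.

**Theorem 6.1.** *Let $x,w\in\mathrm{FC}$ satisfy $\ell(x)<\ell(w)$ and $a(x)\le\nu(w)$. If $L(x)\ne L(w)$ or $R(x)\ne R(w)$, then $\mu(x,w)$ is the coefficient of $v^{-1}$ in $\tau(c_x^*c_w)$. The condition $a(x)\le\nu(w)$ is automatic outside types $\widetilde B$, $\widetilde D$ and $\widetilde E_7$.*

*Proof.* The last assertion holds because in the other types special sets are independent sets of maximum size.

Let $M(x,w)$ be the coefficient of $\varepsilon t_x$ in $c_w$, which is also the coefficient of $\varepsilon$ in $(c_x,c_w)$. If $s\in L(x)\setminus L(w)$, then $\operatorname{cf}_x(b_sc_w)=M(x,w)$ by Proposition 3.4. If $s\in L(w)\setminus L(x)$, then $\operatorname{cf}_w(b_sc_x)$ and $M(x,w)$ are both $1$ if $w=sx$ and both $0$ otherwise. By (6.1), it suffices to show that $f=M-\mu$ vanishes on the pairs in the statement.

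Consider $f$ on all pairs with $\ell(x)<\ell(w)$ and $a(x)\le\nu(w)$. It vanishes in three cases.

- The length difference is even, by parity.
- The length difference is $1$. Expanding $b_w$ shows that both numbers are then $1$ or $0$ according as $x<w$ or not.
- $L(w)\not\subseteq L(x)$ or $R(w)\not\subseteq R(x)$.

Otherwise let $w=sw'$ with $s\sim r\in L(w')$. With the conventions of (4.1),
$$f(x,w)+f(x,rw')=f(rx,w')+f(sx,w').$$
Indeed, $M$ satisfies this relation by Lemma 4.2, and $\mu$ satisfies it by [L1, §10.4]. There is a similar relation on the right. So $f$ is determined by its values for irreducible $w$, where the only remaining pairs are $(w_i,w_j)$.

By Lemma 5.1, an element that reduces to $w_j$ is uniquely of the form $y\circ w_j\circ z^{-1}$ with $y,z$ stubs. By (S1), the operations in (4.1) change only $y$ or $z$. Consider the function that sends $(y\circ w_i\circ z^{-1},\,y\circ w_j\circ z^{-1})$ to $f(w_i,w_j)$ and all other pairs to $0$. It obeys the same relations and initial conditions, so it equals $f$. It is supported on pairs with equal descent sets. ∎

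The hypothesis $a(x)\le\nu(w)$ cannot be dropped.

**Proposition 6.2.** *In each of the types $\widetilde B_{n+1}$, $\widetilde D_{n+2}$ and $\widetilde E_7$, some coefficient $\operatorname{cf}_x(b_sc_w)$ equals $-1$.*

*Proof.* Take $B=\{0,1\}$ in type $\widetilde D$ and $B=\{0,1,3\}$ in type $\widetilde E_7$. Let $s\in Z$. The relations $b_sb_rb_s=b_s$ turn $b_sb_{w_1(B')}$ into a monomial of width $k+2$. Hence $b_sb_{w_2}\in J_{k+2}$, and Theorem 4.4 gives $c_{w_2}=b_{w_2}-b_B$ modulo $J_{k+2}$. So $b_sc_{w_2}=-c_{sB}$ modulo $J_{k+2}$.

In type $\widetilde B$ take $B=\{0,1\}$. Put $z_{n+1}=b_{n+1}$, $z_n=b_nb_{n+1}b_n-b_n$, and $z_i=b_iz_{i+1}b_i$ for $3\le i<n$. The relations give $b_if_1=\delta z_ib_B$ for $3\le i\le n+1$.

Each such $b_i$ therefore sends $f=f_1-\sum_{i=3}^{n+1}z_ib_B$ into $\mathcal L$. Thus $Pf_1=Pf\equiv f$, and $c_{w_1}=f$. It follows that
$$b_{n+1}c_{w_1}=-\sum_{i=3}^{n}b_{n+1}b_ib_B,$$
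where the summands are canonical basis elements. This settles $n\ge3$. For $n=2$ we have $b_3f_2=(\delta^2-1)b_3b_B$. Hence $c_{w_2}=f_2-\delta b_3b_B$ and $b_3c_{w_2}=-b_3b_B$. ∎

Since $\mu\ge0$, formula (6.1) shows that no generalized Jones trace computes $\mu$ for these pairs. In all other affine types the canonical basis has nonnegative structure constants, by [G1, Theorem 4.6] or by [Sh], [GL3, Theorem 2.2.3] and [L1]. So among affine graphs positivity fails exactly in types $\widetilde B$, $\widetilde D$ and $\widetilde E_7$.

**Theorem 6.3.** *In type $\widetilde D_4$, put $x=s_0s_1$, $y=s_3s_4$ and $z=s_2$. For the fully commutative element $w_4=xzyzxzyzx$ we have $\theta(C_{w_4})\ne c_{w_4}$.*

*Proof.* Let $e_1,e_2$ be the monomial generators of $\mathrm{TL}(A_2)$. Let $\pi:\mathrm{TL}(\widetilde D_4)\to\mathrm{TL}(A_2)$ be the homomorphism sending $b_2$ to $e_2$ and the other $b_i$ to $e_1$. By Example 4.5 and the symmetry of the graph,
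$$c_{w_4}=b_{w_4}-3b_{w_2}+b_x-(\delta^2-3)b_{xy}.$$
Since $\pi(b_{w_i})=\delta^{i+1}e_1$ and $\pi(b_{xy})=\delta^3e_1$, we get $\pi(c_{w_4})=\delta e_1$.

We compute $\pi\theta(C_{w_4})$ modulo $2$, by Bonnafé's method. Let $G$ be generated by the graph automorphisms $(0\,1)$ and $(3\,4)$. The fixed subgroup $W^G=\langle x,z,y\rangle$ has type $\widetilde C_2$. Let $\mathcal H'$ be its Hecke algebra with weights $2,1,2$, so that $C_x=T_x+\varepsilon^2$, $C_y=T_y+\varepsilon^2$ and $C_z=T_z+\varepsilon$.

Modulo $2$, discarding the $T_w$ with $w\notin W^G$ is an algebra homomorphism $\mathcal H^G\to\mathcal H'$. It sends $C_w$ to $C_w$ for $w\in W^G$ [Bo]. The map $\pi\theta$ is $G$-invariant, so modulo $2$ it kills the nontrivial orbit sums and factors through $\mathcal H'$.

In $\mathcal H'$ put
$$D=C_yC_zC_xC_zC_y-C_y-C_xC_y,\qquad \Phi(h)=C_xC_zhC_zC_x,$$
and let $\alpha=xzxz$, $\beta=yzyz$. The element $\Phi(D)$ is bar-invariant, and the expansion in Appendix A gives
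$$\Phi(D)=C_{w_4}+2C_{w_2}+2C_{xy}+C_x+3C_{x\beta x}+C_\alpha+C_{\alpha y}+C_{y\alpha}+C_{y\alpha y}.\tag{6.2}$$

Comparing leading terms shows that the last five basis elements are $C_xC_\beta C_x$, $C_\alpha$, $C_\alpha C_y$, $C_yC_\alpha$ and $C_yC_\alpha C_y$. They map to zero, because $\alpha$ and $\beta$ are longest elements of parabolic subgroups of type $A_3$.

Modulo $2$, both $D$ and $C_x$ map to $\delta e_1$, and $\Phi(D)$ maps to $\delta^3e_1$. Hence $\pi\theta(C_{w_4})=(\delta^3+\delta)e_1$ modulo $2$, which differs from $\pi(c_{w_4})$. ∎

## 7. Further developments

Two questions are not settled here. The first is the value of $\mu(x,w)$ for the fully commutative pairs with $a(x)>\nu(w)$. By Proposition 6.2, a generalized Jones trace does not give it in general. The second is whether the projection property holds in types $\widetilde B$, $\widetilde E_7$ and $\widetilde D_n$ with $n\ge5$. Theorem 4.4 determines the Temperley–Lieb side of this comparison, so what remains is to compute $\theta(C_{w_j})$.

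## Appendix A. The computation in type $\widetilde D_4$

Expanding $C_zC_xC_z$ and using $C_y^2=(v^2+\varepsilon^2)C_y$, we find
$$D=C_y\big(T_{zxz}+\varepsilon T_{zx}+\varepsilon T_{xz}+\varepsilon^2\delta T_z\big)C_y+(\varepsilon^4T_x+\varepsilon^4+\varepsilon^6)C_y.$$

Expand the factors $C_y$, and remove each outer letter $z$ by $\Phi(T_zh)=\Phi(hT_z)=v\Phi(h)$. This writes $\Phi(D)$ as $\sum_g\gamma_g\Phi(T_g)$, with the leading terms listed below. To obtain the last column, note that $x$ commutes with $y$, $zxz$ and $yzxzy$.

| $g$ | leading term of $\gamma_g$ | leading term of $\Phi(T_g)$ |
|---|---|---|
| $yzxzy$ | $1$ | $T_{w_4}+T_{y\alpha y}$ |
| $xzy$ | $\varepsilon$ | $v(T_{w_2}+T_{\alpha y})$ |
| $yzx$ | $\varepsilon$ | $v(T_{w_2}+T_{y\alpha})$ |
| each of $yzy,\ yzxy,\ yxzy$ | $\varepsilon$ | $vT_{x\beta x}$ |
| $xy$ | $2\varepsilon^2$ | $v^2T_{xy}$ |
| $x$ | $\varepsilon^2$ | $v^2(T_\alpha+T_x)$ |
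| $y$ | $2\varepsilon^2$ | $T_{w_2}+T_{xy}$ |
| $1$ | $\varepsilon^4$ | $v^2T_x$ |

No positive power of $v$ survives. The constant terms, together with bar invariance, give (6.2).
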